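\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\stab}{stab}

\begin{document}

\title[Coxeter elements and acylindrical hyperbolicity]
{Coxeter elements and acylindrical hyperbolicity of Artin groups
whose graphs are not cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kato and Oguni proved that an irreducible Artin group is acylindrically
hyperbolic if its defining graph has at least three vertices and is not a cone.
They did so by constructing a WPD contracting element for the action on the
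clique-cube complex. We give a much shorter proof of their theorem. In fact,
we show that the product of the standard generators, each taken once and in
any order, is already WPD contracting.
\end{abstract}

\maketitle

\section{Introduction}

Artin groups include free groups, free abelian groups, and braid groups.
They are often studied through their actions on nonpositively curved spaces.
This paper concerns one such action and the acylindrical hyperbolicity that it
detects.

Consider a finite simple graph $\Gamma$ on a vertex set $V$, in which each
edge $\{s,t\}$ carries an integer $\mu(s,t)\ge 2$. Its \textit{Artin group} is
\begin{equation}
A_\Gamma=\langle V\mid
\underbrace{sts\cdots}_{\mu(s,t)}=\underbrace{tst\cdots}_{\mu(s,t)}
\ \text{ for each edge }\{s,t\}\rangle .
\end{equation}
The quotient in which every generator has square $1$ is the
\textit{Coxeter group} $W_\Gamma$. One says that $A_\Gamma$ is
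\textit{of infinite type} when $W_\Gamma$ is infinite. It is
\textit{reducible} when $V$ has a partition into two nonempty sets such that
every vertex of the first is joined to every vertex of the second by an edge
labeled $2$, and \textit{irreducible} otherwise. A graph with more than one
vertex is a \textit{cone} when one of its vertices is adjacent to all the
others.

The background is the following question (see \cite[Conjecture B]{Haettel}).

\begin{problem}
Is $A_\Gamma$ acylindrically hyperbolic whenever it is irreducible and of
infinite type?
\end{problem}

Positive answers were obtained, among other cases, for
\begin{itemize}
\item groups of type FC whose graphs have diameter at least three \cite{ChM};
\item groups whose graphs are not joins \cite{CMW};
\item two-dimensional groups \cite{Vaskou} and Euclidean groups \cite{Calvez}.
\end{itemize}
The second result, due to Charney and Morris-Wright, uses the action of
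$A_\Gamma$ on the clique-cube complex $C_\Gamma$. Kato and Oguni
\cite[Theorem 1.4]{KO} extended it by proving the equivalence of (1)--(4)
below. Our purpose is to give a short proof of their theorem. The proof also
yields the last sentence of the statement.

\begin{theorem}\label{main}
Assume that $\Gamma$ has $n\ge 3$ vertices and is not a cone.
Then the following four conditions are equivalent:
\begin{enumerate}
\item $A_\Gamma$ is irreducible;
\item some element of $A_\Gamma$ is WPD contracting for the action on
$C_\Gamma$;
\item $A_\Gamma$ is acylindrically hyperbolic;
\item $A_\Gamma$ is not a direct product of two nontrivial subgroups.
\end{enumerate}
If they hold, then for every enumeration $V=\{v_1,\dots,v_n\}$ the
\textit{Coxeter element} $\gamma=v_1v_2\cdots v_n$ is WPD contracting.
\end{theorem}

The substantial implication is $(1)\Rightarrow(2)$. In \cite{KO}, the case
where $\Gamma$ is not a join is quoted from \cite{CMW}. In the remaining case,
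an element is assembled from synchronized closed paths in the complements of
the join factors, a tour of a spanning tree on the set of factors, and inserted
dihedral words. These words are analyzed by a division into parity cases and an
induction on cliques. Stabilizers are then controlled by comparing longest
sequences of separating hyperplanes.

The Coxeter element makes all of these steps unnecessary, and it treats joins
and non-joins together. Let $\ell$ be the edge path in $C_\Gamma$ that spells
$\cdots\gamma\gamma\gamma\cdots$. We make three observations.
\begin{itemize}
\item Between two occurrences of a letter, all the other letters occur.
As $\Gamma$ is not a cone, this makes $\ell$ a geodesic.
\item In at most $n$ consecutive letters there is no repetition, so no
cancellation can take place in the geometric representation of the Coxeter
group. By irreducibility, this gives strongly separated hyperplanes along
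$\ell$.
\item The edges of $\ell$ have trivial stabilizers. This gives the WPD
property.
\end{itemize}

\begin{remark}
The implication $(1)\Rightarrow(3)$ is now known for every graph that is not
complete. Kato and Oguni \cite{KO2} prove this by refining their construction
and adding results on parabolic subgroups. It also follows from a criterion of
Charney, Martin, and Morris-Wright \cite[Theorem A]{CMM} together with the
solution of the parabolic intersection conjecture in the preprint \cite{OAI}.
That solution rests on a categorical action of $A_\Gamma$, and the criterion
concerns a Bass--Serre tree rather than $C_\Gamma$. We use none of these
results, and we do not treat cones.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. Paths like $\ell$ appear in
\cite[Lemma 2.6]{CMW}, for words whose consecutive letters are nonadjacent in
$\Gamma$. The two-generator case of Lemma \ref{coset} is noted in
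\cite[Remark 2.5]{CMW}. We follow \cite{CMW,KO} in deducing strong separation
from a chain of hyperplanes of all types, and we follow \cite{KO} in concluding
with a criterion of Genevois \cite{Genevois}. Lemma \ref{finite} adapts a known
argument, by which geodesics through strongly separated hyperplanes pass
through a bottleneck (see \cite{BC}, \cite[Lemma 6.1]{CS}, and \cite{ChM}).
Finally, Coxeter elements of infinite irreducible nonaffine Coxeter groups are
known to have rank one \cite{CF}. This is analogous to the last sentence of
Theorem \ref{main}, but is not used here.
\end{remark}

Section \ref{recall} states the general results on group actions and cube
complexes that we quote. Sections \ref{artin} and \ref{clique} set up Artin
groups and clique-cube complexes. Section \ref{algebra} contains the only
computation in the paper, and Section \ref{main_proof} proves
Theorem \ref{main}.

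\section{WPD contracting elements and CAT(0) cube complexes}\label{recall}

Our terminology agrees with that of \cite{Genevois} and \cite{KO}.

\begin{definition}
Suppose that a group $G$ acts by isometries on a metric space $(X,d)$. For
$x,y\in X$ and $D\ge0$, put
\[
G_D(x,y)=\{g\in G\mid d(x,gx)\le D,\ d(y,gy)\le D\}.
\]
\begin{itemize}
\item The action is \textit{acylindrical} if for each $D$ there are $R$ and $M$
such that $\#G_D(x,y)\le M$ whenever $d(x,y)\ge R$. A group is
\textit{acylindrically hyperbolic} if it acts acylindrically on some hyperbolic
space with infinite limit set.
\item An element $\gamma\in G$ is \textit{WPD} if for each $D$ and $x$ the set
$G_D(x,\gamma^Mx)$ is finite for some $M\ge1$.
\item An element $\gamma\in G$ is \textit{contracting} if, for some $x$, the
map $k\mapsto\gamma^kx$ is a quasi-isometric embedding of $\mathbb Z$, and the
balls missing its image have nearest-point projections to that image of
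uniformly bounded diameter.
\end{itemize}
\end{definition}

\begin{theorem}\label{AH}
\begin{enumerate}
\item (\cite[Theorem H]{BBF}) A group acting by isometries on a geodesic space
with a WPD contracting element is virtually cyclic or acylindrically
hyperbolic.
\item (\cite[Section 7]{Osin}) If $G_1\times G_2$ is acylindrically hyperbolic,
then $G_1$ or $G_2$ is finite.
\end{enumerate}
\end{theorem}

Now let $X$ be a CAT(0) cube complex. Being opposite sides of a square
generates an equivalence relation on edges. The midcubes transverse to the
edges of one class form a \textit{hyperplane}, which is \textit{dual} to these
edges. We need only the following basic facts
(see \cite{Sageev} and \cite[Section 2]{Genevois}).
\begin{itemize}
\item[(H1)] A hyperplane $H$ is connected, and $X\setminus H$ has two
components, called its \textit{halfspaces}. The ends of an edge lie in
different halfspaces exactly when the edge is dual to $H$.
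\item[(H2)] Any two distinct vertices are separated by some hyperplane.
\end{itemize}
Here $H$ \textit{separates} two sets if they lie in different halfspaces of
$H$. By (H1), a hyperplane with points in both halfspaces of $H$ meets $H$.
We call an edge path a \textit{geodesic} if it crosses each hyperplane at most
once. Two disjoint hyperplanes are \textit{strongly separated} if no hyperplane
meets both.

\begin{theorem}[{\cite[Theorem 3.3]{Genevois}}]\label{criterion}
Let $G$ act on $X$ by cubical automorphisms, and let $\gamma\in G$. Suppose
that there are hyperplanes $J,J'$ with halfspaces $J^+,J'^+$ such that
\begin{enumerate}
\item[(i)] $J$ and $J'$ are strongly separated;
\item[(ii)] $\gamma^mJ^+\subsetneq J'^+\subsetneq J^+$ for some $m\ge1$;
\item[(iii)] $\stab(J)\cap\stab(J')$ is finite.
\end{enumerate}
Then $\gamma$ is WPD contracting.
\end{theorem}

\begin{remark}
Genevois works with the combinatorial metric. When $X$ is finite-dimensional,
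as $C_\Gamma$ is, the conclusion also holds for the CAT(0) metric. Indeed, the
identity map is a quasi-isometry between the two metrics, so it preserves the
WPD property. Moreover, \cite[Lemma 6.2]{CS} says that under (i) and (ii) the
element $\gamma^m$ has a contracting CAT(0) axis. An orbit of $\gamma$ lies at
finite Hausdorff distance from this axis, and so is contracting too.
\end{remark}

\section{Defining graphs and standard parabolic subgroups}\label{artin}

\subsection{Defining graphs}
Put $\mu(s,t)=\infty$ if $s,t\in V$ are distinct and nonadjacent. Let
$\Gamma^t$ be the graph on $V$ in which distinct vertices $u,v$ are adjacent
when $3\le\mu(u,v)\le\infty$. For $\#V\ge2$, the definitions give the
following:
\begin{itemize}
\item $\Gamma$ is not a cone if and only if for each $s\in V$ there is $t\in V$
with $\mu(s,t)=\infty$;
\item $A_\Gamma$ is irreducible if and only if $\Gamma^t$ is connected.
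\end{itemize}

\subsection{Standard parabolic subgroups}
For $U\subset V$, write $A_U$ for the subgroup generated by $U$, so that
$A_\emptyset=\{1\}$. We abbreviate $V\setminus\{s\}$ to $V-s$.

\begin{theorem}[van der Lek \cite{vdL}]\label{vdL}
The group $A_U$ is the Artin group of the full subgraph on $U$, and
$A_U\cap A_{U'}=A_{U\cap U'}$ for all $U,U'\subset V$.
\end{theorem}

In particular, $s\notin A_{V-s}$. The next statement is
\cite[Proposition 4.8]{KO}. We prove it with the standard amalgam
decomposition, which is used for related questions in \cite{GPbasic}.

\begin{proposition}\label{normal}
If $\#V\ge2$ and $\Gamma$ is not a cone, then every finite normal subgroup $F$
of $A_\Gamma$ is trivial.
\end{proposition}

\begin{proof}
Given $s\in V$, choose $t$ with $\mu(s,t)=\infty$. The presentation and
Theorem \ref{vdL} give
\[
A_\Gamma=A_{V-s}\ast_{A_{V\setminus\{s,t\}}}A_{V-t},
\]
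and both factors are proper subgroups. In the Bass--Serre tree, the fixed set
of $F$ is a nonempty subtree because $F$ is finite. It is
$A_\Gamma$-invariant because $F$ is normal. As $A_\Gamma$ fixes no vertex, this
subtree contains an edge, and hence all edges. Thus $F\subset A_{V-s}$.
Since $s$ was arbitrary, $F\subset\bigcap_{s\in V}A_{V-s}=\{1\}$.
\end{proof}

\section{Clique-cube complexes and their hyperplanes}\label{clique}

A \textit{clique} is a possibly empty set of pairwise adjacent vertices of
$\Gamma$.

\begin{definition}[{\cite[Definition 2.1]{CMW}}]
The vertices of the \textit{clique-cube complex} $C_\Gamma$ are the cosets
$gA_U$, where $g\in A_\Gamma$ and $U$ is a clique. For cliques $U\subset U'$,
the cosets $gA_T$ with $U\subset T\subset U'$ are the vertices of a cube,
denoted by $[gA_U,gA_{U'}]$. The group $A_\Gamma$ acts by left multiplication.
\end{definition}

\begin{theorem}[{\cite{GP}; see \cite[Theorem 2.2]{CMW}}]
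For every $\Gamma$, the cube complex $C_\Gamma$ is CAT(0).
\end{theorem}

Give the edge $[gA_U,gA_{U\sqcup\{v\}}]$ the \textit{type} $v$. Opposite sides
of a square have equal types, so each hyperplane has a type, which the action
preserves. Let $H_v$ be the hyperplane dual to $[A_\emptyset,A_{\{v\}}]$.
Every cube is a face of a cube $h[A_\emptyset,A_U]$, and the hyperplanes
meeting the latter are the $hH_u$ with $u\in U$. In particular, the hyperplanes
of type $v$ are the translates of $H_v$.

\begin{lemma}\label{cross}
Let $a,b\in A_\Gamma$ and $s,t\in V$.
\begin{enumerate}
\item $\stab(H_s)\subset A_{V-s}$.
\item If $aH_s$ and $bH_t$ are distinct and meet, then $s$ and $t$ are distinct
and adjacent in $\Gamma$, and $a^{-1}b\in A_{V-s}A_{V-t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) To an edge $[gA_U,gA_{U\sqcup\{s\}}]$ assign $gA_{V-s}$, which is the left
coset of $A_{V-s}$ containing $gA_U$. The two sides of type $s$ of a square
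$[gA_U,gA_{U\sqcup\{s,u\}}]$ receive the same coset, so the coset depends only
on the dual hyperplane. Hence $gH_s=H_s$ implies $gA_{V-s}=A_{V-s}$.

(2) The two hyperplanes meet in some cube $h[A_\emptyset,A_U]$. Then $s,t$ lie
in the clique $U$, and $aH_s=hH_s$ and $bH_t=hH_t$. These hyperplanes are
distinct, so $s\ne t$. By (1), we have
$a^{-1}b=(a^{-1}h)(h^{-1}b)\in A_{V-s}A_{V-t}$.
\end{proof}

\section{A lemma on products of distinct generators}\label{algebra}

In view of Lemma \ref{cross} (2), the following lemma is a source of disjoint
hyperplanes.

\begin{lemma}\label{coset}
Let $w=su_1\cdots u_kt$, with $k\ge0$, be a product of pairwise distinct
elements of $V$. If $3\le\mu(s,t)\le\infty$, then $w\notin A_{V-s}A_{V-t}$.
\end{lemma}

\begin{proof}
Add a vertex $o$ to $\Gamma$, with $\mu(o,t)=3$ and $\mu(o,v)=2$ for
$v\in V-t$. (This is a familiar device; it also occurs in
\cite[Section 2]{OAI}.) Let $A_\Gamma$ act on $\mathbb R^{V\sqcup\{o\}}$
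through the geometric representation of the enlarged Coxeter group
\cite[Section 5.3]{Humphreys}. Explicitly, a generator $v$ changes only the
$v$-coordinate of a vector $z$, by the rule
\[
z_v\longmapsto -z_v+\sum_{u\ne v}c_{uv}z_u,
\qquad c_{uv}=2\cos\frac{\pi}{\mu(u,v)}\ge0,
\]
where $\pi/\infty=0$. Let $\alpha$ be the basis vector indexed by $o$. The
subgroup $A_{V-t}$ fixes $\alpha$, and $A_{V-s}$ preserves $s$-coordinates.
Therefore $(g\alpha)_s=0$ for every $g\in A_{V-s}A_{V-t}$.

Now apply the letters of $w$ to $\alpha$, from right to left. The letter $t$
sets the $t$-coordinate to $1$. As no letter is repeated, each later letter
finds its own coordinate equal to $0$ and replaces it by a nonnegative number.
The last letter to act is $s$, and it gives $(w\alpha)_s\ge c_{ts}>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{main_proof}

From now on, $\Gamma$ has $n\ge3$ vertices and is not a cone.

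\subsection{Proof of $(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$}

These implications go as in \cite{KO}. Two nonadjacent vertices generate a free
group of rank two by Theorem \ref{vdL}, so $A_\Gamma$ is not virtually cyclic.
Thus (2) implies (3) by Theorem \ref{AH} (1). If (3) holds and
$A_\Gamma=G_1\times G_2$, then one factor is finite by Theorem \ref{AH} (2),
and hence trivial by Proposition \ref{normal}. This gives (4). A reducible
Artin group is the direct product of two nontrivial Artin groups, so (4)
implies (1).

\subsection{Proof of $(1)\Rightarrow(2)$}

Assume that $A_\Gamma$ is irreducible. Enumerate $V=\{v_1,\dots,v_n\}$ in any
way, and put $\gamma=v_1\cdots v_n$. Define $v_i\in V$ and $g_i\in A_\Gamma$
for all $i\in\mathbb Z$ by
\[
v_{i+n}=v_i,\qquad g_0=1,\qquad g_i=g_{i-1}v_i .
\]
Let $\ell$ be the bi-infinite edge path whose $i$-th piece consists of the two
edges
\[
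g_{i-1}A_\emptyset\ \longrightarrow\
g_{i-1}A_{\{v_i\}}=g_iA_{\{v_i\}}\ \longrightarrow\ g_iA_\emptyset .
\]
These edges have type $v_i$, and are dual, in this order, to
\[
P_i=g_{i-1}H_{v_i}\qquad\text{and}\qquad Q_i=g_iH_{v_i}.
\]
Since $g_{i+n}=\gamma g_i$, the element $\gamma$ shifts $\ell$ forward by $n$
pieces. Exactly one end of each edge of $\ell$ is a one-element coset, so the
edges of $\ell$ have trivial stabilizers.

\begin{lemma}\label{geodesic}
The path $\ell$ is a geodesic.
\end{lemma}

\begin{proof}
Otherwise, choose two crossings of $\ell$ with the same hyperplane, as close
together along $\ell$ as possible. Call this hyperplane $H$, and let $v$ be its
type. By Lemma \ref{cross} (1) we have $P_i\ne Q_i$ for all $i$, so the two
crossings belong to different pieces. Hence every type other than $v$ occurs
between them. In particular, between them $\ell$ crosses a hyperplane $H'$
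whose type $u$ satisfies $\mu(u,v)=\infty$. By minimality it does so exactly
once. Thus $H$ has points in both halfspaces of $H'$, and so meets $H'$. This
contradicts Lemma \ref{cross} (2).
\end{proof}

For a hyperplane $H$ crossed by $\ell$, let $H^+$ be the halfspace that $\ell$
enters. For two such hyperplanes, write $H<H'$ if $H'\cup H'^+\subset H^+$.
This relation is transitive and $\gamma$-invariant, and $H<H'<H''$ implies that
$H'$ separates $H$ from $H''$. Moreover,
\begin{equation}\label{order}
\text{if $H\cap H'=\emptyset$ and $\ell$ crosses $H$ before $H'$, then $H<H'$.}
\end{equation}
Indeed, by connectedness $H'$ lies in $H^+$ and $H$ lies outside $H'^+$.
So the connected set $H'\cup H'^+$ misses $H$ and lies in $H^+$.

\begin{lemma}\label{strong}
There is $N\ge1$ such that the hyperplanes $J_k=\gamma^{kN}P_1$ have the
following property: for every $k\in\mathbb Z$, we have $J_k<J_{k+1}$, and $J_k$
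and $J_{k+1}$ are strongly separated.
\end{lemma}

\begin{proof}
Let $i\in\mathbb Z$, and take any neighbor of $v_i$ in $\Gamma^t$. It equals
$v_j$ for some $j$ with $i<j<i+n$. The letters of
$g_{i-1}^{-1}g_j=v_i\cdots v_j$ are distinct, so $P_i$ and $Q_j$ are disjoint
by Lemmas \ref{cross} (2) and \ref{coset}. The hyperplanes $Q_j$ and $P_{j+n}$
are distinct by Lemma \ref{geodesic} and have the same type, so they are
disjoint as well. By \eqref{order},
\[
P_i<Q_j<P_{j+n}.
\]

Since $\Gamma^t$ is connected, it has a closed path based at $v_1$ that visits
all vertices. Applying the previous step along each edge of this path gives a
chain
\[
P_1=P_{i_0}<P_{i_1}<\dots<P_{i_r}
\]
in which every type occurs and whose last member has type $v_1$. Thus
$i_r=1+Nn$ for some $N\ge1$, and the chain runs from $J_0=P_1$ to
$J_1=\gamma^NP_1$.

Suppose that a hyperplane $H$ meets both $J_0$ and $J_1$. Then it meets every
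member of the chain. It is not itself a member, because the members are
pairwise disjoint. But some member has the same type as $H$, contrary to
Lemma \ref{cross} (2). This settles the case $k=0$, and the other cases follow
by translation.
\end{proof}

\begin{lemma}\label{finite}
The group $\stab(J_0)\cap\stab(J_2)$ is finite.
\end{lemma}

\begin{proof}
Let $\sigma$ be the subpath of $\ell$ whose first edge is dual to $J_0$ and
whose last edge is dual to $J_2$. Let $L$ be its length, and let $e$ be its
edge dual to $J_1$. Take $g\in\stab(J_0)\cap\stab(J_2)$. The first and last
edges of the geodesic $g\sigma$ are again dual to $J_0$ and $J_2$. As $J_1$
separates $J_0$ from $J_2$, the path $g\sigma$ has an edge $f$ dual to $J_1$.

We claim that every hyperplane $H$ separating $e$ from $f$ is crossed by
$\sigma$. If not, $H$ separates the whole of $\sigma$ from $f$. Since $g\sigma$
crosses $H$ at most once, its initial part ending with $f$ or its terminal part
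starting with $f$ misses $H$. Then $H$ separates that part from $\sigma$. In
the first case, each of $J_0$ and $J_1$ has points in both halfspaces of $H$,
and so meets $H$. In the second case, the same holds for $J_1$ and $J_2$. Both
cases contradict Lemma \ref{strong}, which proves the claim.

By (H2), an edge dual to $J_1$ is determined by the set of hyperplanes
separating it from $e$. The claim therefore leaves at most $2^L$ possibilities
for $f$. There are at most $L$ possibilities for $g^{-1}f$, which is an edge of
$\sigma$. Since the edges of $\sigma$ have trivial stabilizers, the pair
$(f,g^{-1}f)$ determines $g$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem \ref{main}]
Apply Theorem \ref{criterion} with $J=J_0$ and $J'=J_2$. A hyperplane meeting
both would also meet $J_1$, so (i) follows from Lemma \ref{strong}. From
$J_0<J_2<J_3$ we obtain
\[
\gamma^{3N}J_0^+=J_3^+\subsetneq J_2^+\subsetneq J_0^+,
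\]
which is (ii). Condition (iii) is Lemma \ref{finite}. Hence $\gamma$ is WPD
contracting. The enumeration of $V$ was arbitrary, so the last sentence of
Theorem \ref{main} is proved as well.
\end{proof}

\end{document}
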